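# Fast Blackwell Approachability and Its Limits via Alternating Play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell approachability is a basic tool for online decision making with several objectives. With simultaneous moves, the average payoff reaches any approachable convex set at rate $T^{-1/2}$, and this rate is tight. For the special case of regret minimization, letting the agents take turns improves the rate to $1/T$. In this paper we determine the effect of taking turns on approachability itself. We show that in every finite game, every approachable convex set can be approached at rate $T^{-3/4}$, up to logarithmic factors, against an arbitrary opponent. We also give a $3\times4$ game in which no strategy beats $T^{-3/4}$. Thus approachability and no-regret learning, which are equivalent under simultaneous play, have different optimal rates under alternating play.

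## 1 Introduction

The minimax theorem tells an agent how much she can guarantee when her payoff is a number. Blackwell (1956) found its counterpart for vector payoffs. If she can answer each mixed action of her opponent with a payoff in a given convex set, then in repeated play she can drive her average payoff to that set without knowing his moves in advance. The theorem underlies calibration (Foster, 1999), regret matching (Hart and Mas-Colell, 2000), and learning with constraints or global costs (Mannor et al., 2009; Even-Dar et al., 2009).

Blackwell's strategy converges at rate $T^{-1/2}$. Some special targets allow faster convergence (Perchet and Mannor, 2013), but the general rate cannot be improved, because regret minimization is an instance. In fact, Abernethy et al. (2011) showed that approachability and no-regret learning reduce to each other.

These statements assume that the agents move at the same time. Practical game solvers, many of them built on approachability, let the agents take turns (Tammelin, 2014; Grand-Clément and Kroer, 2022). For regret, the benefit is now well understood. Bailey et al. (2020) proved that alternation gives unconstrained gradient descent bounded regret against any opponent. On the simplex, Wibisono et al. (2022), Cevher et al. (2023) and Hait et al. (2025) obtained regret of order $T^{1/3}$, up to logarithms. Recently, Tao and Zheng (2026) and Zhang (2026) reduced this to a constant.

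Much less is known about approachability. Nguyen et al. (2026) proved $1/T$ rates for variants of regret matching that alternate against each other in a zero-sum game. Against an adversary, however, predictive regret matching$^+$ still has alternating regret $\Omega(\sqrt T)$ (Hait et al., 2025). To our knowledge, no rate better than $T^{-1/2}$ was known for general approachable sets. Does alternation help in every game? If so, does it help as much as it does for regret?

### Our Contributions

We answer both questions for finite games. Alternation always helps: every approachable convex set can be approached at rate $T^{-3/4}$, up to a polylogarithmic factor (Corollary 6). The bound holds in any norm and does not depend on the dimension of the payoffs.

Alternation does not help as much as it does for regret. In a game with three actions against four and a polyhedral target, every strategy has worst-case error $\Omega(T^{-3/4})$ (Theorem 9). The exponent $3/4$ is therefore optimal. Our upper bound depends on the numbers of actions, and some such dependence is necessary: no rate better than $T^{-1/2}$ holds uniformly over all finite games (Theorem 10).

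The main obstacle is that Blackwell's strategy plays a minimax action of an auxiliary matrix game, and minimax actions jump when the matrix changes. We overcome it in two steps. First, we construct a regularizer whose Bregman divergence controls how minimax actions can change (Section 3). Second, we use this control to place small bets on the opponent's last move, which cancel the term responsible for the rate $T^{-1/2}$ (Section 4).

## 2 Preliminaries

Agent 1 has $m$ pure actions and agent 2 has $n$. The payoffs $u(i,j)$ lie in the unit ball of a finite-dimensional normed space. For mixed actions $x\in\Delta_m$ and $y\in\Delta_n$, we write $u(x,y)=\sum_{i,j}x_iy_j\,u(i,j)$. As in the work on alternating regret, mixed actions are observed and payoffs are evaluated at them.

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell_1$ norm, and $\|\cdot\|_F$ for the Frobenius norm. Inequalities between vectors are coordinatewise. The letters $C,C_0,C_1,C_2$ denote positive constants that depend only on $m$ and $n$, and $C$ may change from line to line.

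### 2.1 Approachability with Simultaneous Play

A closed convex set $\mathcal T$ is *approachable* if
$$\text{for every } y\in\Delta_n \text{ there is } x\in\Delta_m \text{ with } u(x,y)\in\mathcal T. \tag{Blackwell}$$
Under this condition, agent 1 can keep $\frac1T\sum_t u(x_t,y_t)$ within $O(T^{-1/2})$ of $\mathcal T$.

### 2.2 Approachability with Alternating Play

Agent 2 opens with $y_0$. In round $t\ge1$, agent 1 chooses $x_t$ after seeing $y_0,\dots,y_{t-1}$, and then agent 2 chooses $y_t$ after seeing $x_t$. A payoff is collected after each move, so the average payoff is
$$\bar u_T=\frac1{2T}\sum_{t=1}^T\big(u(x_t,y_{t-1})+u(x_t,y_t)\big)=\frac1T\sum_{t=1}^Tu(x_t,z_t),\qquad z_t=\frac{y_{t-1}+y_t}2. \tag{Alternating Payoff}$$
Condition (Blackwell) is still necessary for convergence, since agent 2 can repeat a single action.

For a fixed horizon, this is a game of perfect information with compact action sets and the continuous objective $\operatorname{dist}(\bar u_T,\mathcal T)$. By backward induction, neither agent gains from further randomization. We therefore consider deterministic strategies.

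### 2.3 Families of Zero-Sum Games

For an $m\times n$ matrix $A$, let $v(A,z)=\max_i(Az)_i$. A nonempty compact convex set $\mathcal A$ of matrices with entries in $[-1,1]$ is *admissible* if $v(A,z)\ge0$ for all $A\in\mathcal A$ and $z\in\Delta_n$. For $\tau\ge0$, the $\tau$-*safe* actions are
$$S_\tau(A)=\{x\in\Delta_m: A^\top x\ge-\tau\mathbf 1\}.$$
By the minimax theorem, $S_0(A)\neq\emptyset$ for all $A\in\mathcal A$.

Approaching a set amounts to guaranteeing payoff zero in all games of such a family at once. This reduction is standard (Abernethy et al., 2011; Shimkin, 2016).

**Lemma 1.** *If $\mathcal T$ is approachable, there is an admissible $\mathcal A$ such that every play satisfies*
$$\operatorname{dist}(\bar u_T,\mathcal T)\le\frac2T\max_{A\in\mathcal A}\Big(-\sum_{t=1}^Tx_t^\top Az_t\Big).$$

*Proof.* Let $\mathcal T'$ be the intersection of $\mathcal T$ with the unit ball. It is approachable. Let $h$ be its support function, and let $\mathcal A$ consist of the matrices
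$$A_{ij}=\tfrac12\big(\eta-\langle w,u(i,j)\rangle\big),\qquad \|w\|_*\le1,\quad h(w)\le\eta\le1.$$
This set is compact and convex, and its entries lie in $[-1,1]$. If $u(x,z)\in\mathcal T'$, then $x^\top Az\ge0$, so $\mathcal A$ is admissible. The claim follows from $\operatorname{dist}(\bar u_T,\mathcal T')=\max_{\|w\|_*\le1}(\langle w,\bar u_T\rangle-h(w))$. ∎

### 2.4 Alternating Regret: A Motivation for the Strategy

The results on alternating regret rest on a difference of squares. For a symmetric matrix $Q$ and $z=(y+y')/2$,
$$y^\top Qz=z^\top Qz+\tfrac14\big(y^\top Qy-y'^\top Qy'\big). \tag{1}$$
Suppose agent 1 can adjust her action, knowing $y=y_{t-1}$, so as to gain $y_{t-1}^\top Qz_t$. Then she gains $z_t^\top Qz_t$, up to terms that telescope. This can cancel the second-order term in the usual regret analysis. A telescoping identity of this kind, and an energy perturbed by a term in the latest actions, appear in Bailey et al. (2020). Tao and Zheng (2026) and Zhang (2026) subtract a quadratic form in the last loss from their potential and tilt the action accordingly. We use both devices.

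Their regret bounds cannot be applied through the usual reduction. In alternating regret, each loss vector is counted twice. In approachability, the move $y_t$ produces two different vectors, $u(x_t,y_t)$ and $u(x_{t+1},y_t)$. Moreover, the forms $Q$ that agent 1 can afford depend on her safe actions, which are discontinuous in $A$. Every change of $Q$ breaks the telescoping in (1) and must be paid for.

## 3 Stable Minimax Actions via Spectral Regularization

In this section we construct a regularizer that is strongly curved wherever safe actions are unstable. Instability comes from small singular values of $A$ after its rows and columns are rescaled. We therefore sum a spectral function over all dyadic rescalings.

Fix $\rho\in(0,1)$ and let
$$\varphi(\lambda)=\lambda\operatorname{arsinh}(\lambda/\rho)-\sqrt{\lambda^2+\rho^2}+\rho .$$
This is the hyperbolic entropy, which Ghai et al. (2020) applied to singular values. It satisfies
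$$0\le\varphi(\lambda)\le|\lambda|\operatorname{arsinh}(|\lambda|/\rho),\qquad \varphi''(\lambda)\ge\frac1{|\lambda|+\rho}.$$
For an $m\times n$ matrix $B$, let $\widehat B=\begin{pmatrix}0&B\\B^\top&0\end{pmatrix}$. Let $\mathcal D=\{2^{-k}:0\le k\le\lceil\log_2(1/\rho)\rceil\}$, and define
$$\psi(A)=\sum_{E,F}\operatorname{tr}\varphi\big(\widehat{EAF}\big), \tag{Regularizer}$$
where $E$ and $F$ range over the $m\times m$ and $n\times n$ diagonal matrices with diagonal entries in $\mathcal D$. There are $|\mathcal D|^{m+n}$ terms. Hence, if $A$ has entries in $[-1,1]$,
$$0\le\psi(A)\le C\log^{m+n+1}(2/\rho). \tag{2}$$
Write $D(A,A')=\psi(A)-\psi(A')-\langle\nabla\psi(A'),A-A'\rangle$.

The first lemma bounds the change in $x^\top Az$ between two games by the extent to which $x$ and $z$ violate complementary slackness.

**Lemma 2.** *The function $\psi$ is convex. Let $A,A'$ have entries in $[-1,1]$, and let $d\ge0$ be such that $d^2$ is either $D(A,A')$ or $D(A',A)$. For all $x\in[-1,1]^m$ and $z\in[-1,1]^n$,*
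$$\big(x^\top(A-A')z\big)^2\le C_0\,d^2\Big(\sum_j|z_j|\,|(A^\top x)_j|+\sum_i|x_i|\,|(A'z)_i|+\rho\Big). \tag{3}$$
*In particular, $\|A-A'\|_F\le Cd$.*

*Proof.* Fix $E,F$ and put $P=\widehat{EAF}$ and $P'=\widehat{EA'F}$. Take orthonormal eigenbases $Pp_k=\lambda_kp_k$ and $P'p'_l=\lambda'_lp'_l$, and set
$$\delta_{kl}=p_k^\top(P-P')p'_l=(\lambda_k-\lambda'_l)\langle p_k,p'_l\rangle .$$
As in the proof of Klein's inequality, expanding in these bases gives
$$\begin{aligned}
&\operatorname{tr}\big[\varphi(P)-\varphi(P')-\varphi'(P')(P-P')\big]\\
&\qquad=\sum_{k,l}\langle p_k,p'_l\rangle^2\big[\varphi(\lambda_k)-\varphi(\lambda'_l)-\varphi'(\lambda'_l)(\lambda_k-\lambda'_l)\big]\ \ge\ \frac12\sum_{k,l}\frac{\delta_{kl}^2}{|\lambda_k|+|\lambda'_l|+\rho}.
\end{aligned}$$
The last expression is nonnegative and symmetric in $P$ and $P'$. Thus every term of $\psi$ is convex, and $d^2$ is at least this expression for each pair $(E,F)$.

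By the Cauchy–Schwarz inequality, any $\xi,\zeta\in\mathbb R^{m+n}$ satisfy
$$\begin{aligned}
\big(\xi^\top(P-P')\zeta\big)^2&\le2d^2\sum_{k,l}\langle\xi,p_k\rangle^2\langle\zeta,p'_l\rangle^2\big(|\lambda_k|+|\lambda'_l|+\rho\big)\\
&\le2d^2\big(|\xi|\,|P\xi|\,|\zeta|^2+|\xi|^2|\zeta|\,|P'\zeta|+\rho|\xi|^2|\zeta|^2\big).
\end{aligned}$$
Let $E_{ii}$ be the least element of $\mathcal D$ that is at least $|x_i|$, so that $|x_i|\le E_{ii}\le2|x_i|+\rho$. Choose $F$ from $z$ in the same way. Take $\xi=(E^{-1}x,0)$ and $\zeta=(0,F^{-1}z)$. Then $|\xi|^2\le m$, $|\zeta|^2\le n$, and $\xi^\top(P-P')\zeta=x^\top(A-A')z$. Also,
$$|P\xi|=|FA^\top x|\le2\sum_j|z_j||(A^\top x)_j|+mn\rho,\qquad |P'\zeta|=|EA'z|\le2\sum_i|x_i||(A'z)_i|+mn\rho.$$
This proves (3). Taking $x$ and $z$ to be coordinate vectors gives the last claim. ∎

From now on, fix an admissible family $\mathcal A$, and set $C_1=\max\{1,3C_0\}$ and $\tau_0=C_1\rho$. Two members of $\mathcal A$ are *adjacent* if their divergence, in at least one order, is at most $\rho$. They are *close* if both are adjacent to a common member of $\mathcal A$.

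The next lemma shows that a constant fraction of a safe action, and of its slack, survives in every close game.

**Lemma 3.** *If $A,A''\in\mathcal A$ are close and $x\in S_\tau(A)$, there is $x''\in\Delta_m$ with*
$$x''\ge\tfrac14x,\qquad A''^\top x''\ge\tfrac14A^\top x-\big(\tfrac34\tau+\tau_0\big)\mathbf 1 .$$

*Proof.* Let $A'\in\mathcal A$ be adjacent to both $A$ and $A''$. Fix $z\in\Delta_n$, and write $v=v(A',z)\ge0$ and $\gamma=x^\top(A-A')z$. Since $A^\top x\ge-\tau\mathbf 1$ and $A'z\le v\mathbf 1$,
$$\sum_jz_j|(A^\top x)_j|\le x^\top Az+2\tau,\qquad\sum_ix_i|(A'z)_i|\le2v-x^\top A'z.$$
Lemma 2 now gives $\gamma^2\le C_0\rho(\gamma+2v+2\tau+\rho)$. If $\gamma>v+\tau+\rho$, the last factor is at most $3\gamma$, and so $\gamma\le3C_0\rho$. In either case $\gamma\le v+\tau+\tau_0$. Equivalently,
$$\max_{w\in\Delta_m}(x+w)^\top A'z\ge x^\top Az-\tau-\tau_0\qquad\text{for all }z\in\Delta_n.$$
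By the minimax theorem, a single $w$ works for all $z$. The action $x'=(x+w)/2$ satisfies
$$x'\ge\tfrac12x,\qquad A'^\top x'\ge\tfrac12\big(A^\top x-(\tau+\tau_0)\mathbf 1\big).$$
In particular, $x'\in S_{\tau+\tau_0/2}(A')$. Repeating the argument from $A'$ to $A''$ gives $x''$. ∎

Consequently, one pair of vectors describes the safe actions throughout a neighborhood, up to constant factors.

**Lemma 4.** *For every $A^\circ\in\mathcal A$ there are $x^\circ\in\Delta_m$ and $s^\circ\in[0,1+\tau_0]^n$ such that the following hold for every $A$ close to $A^\circ$.*

*(a) Every $x\in S_0(A)$ satisfies $x\le4(m+n)x^\circ$ and $0\le A^\top x\le4(m+n)s^\circ$.*

*(b) Some $\bar x\in\Delta_m$ satisfies $\bar x\ge\frac14x^\circ$ and $A^\top\bar x\ge\frac14s^\circ-2\tau_0\mathbf 1$.*

*Proof.* The $m+n$ affine functions $x_i$ and $(A^{\circ\top}x)_j+\tau_0$ are nonnegative on the compact convex set $S_{\tau_0}(A^\circ)$. Choose a maximizer of each, and let $x^\circ$ be the average of these $m+n$ points. Put $s^\circ=A^{\circ\top}x^\circ+\tau_0\mathbf 1$. Every $x''\in S_{\tau_0}(A^\circ)$ then satisfies
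$$x''\le(m+n)x^\circ,\qquad A^{\circ\top}x''+\tau_0\mathbf 1\le(m+n)s^\circ .$$

For (a), apply Lemma 3 from $A$ to $A^\circ$ with $\tau=0$. It gives $x''\ge x/4$ with $A^{\circ\top}x''+\tau_0\mathbf 1\ge A^\top x/4\ge0$, so the bounds above apply to $x''$. For (b), apply Lemma 3 to $x^\circ$, from $A^\circ$ to $A$, with $\tau=\tau_0$. ∎

## 4 Fast Approachability in Finite Games

We now state the upper bound.

**Theorem 5.** *Let $\mathcal A$ be admissible and $0<\beta\le1/2$. Agent 1 has a strategy such that, whatever agent 2 does, for all $T\ge1$ and $A\in\mathcal A$,*
$$-\sum_{t=1}^Tx_t^\top Az_t\le C\Big(\frac{\log^{m+n+1}(1/\beta)}{\beta}+\beta^3T\Big).$$

**Corollary 6.** *For every approachable closed convex set $\mathcal T$, agent 1 has a strategy that guarantees, for all $T\ge2$,*
$$\operatorname{dist}(\bar u_T,\mathcal T)\le C\,T^{-3/4}\log^{m+n+1}T .$$

*Proof.* Divide the rounds into consecutive blocks of lengths $2^k$, $k\ge0$. In block $k$, run the strategy of Theorem 5 afresh with $\beta=\min\{1/2,2^{-k/4}\}$, treating agent 2's latest move as his opening. Any initial segment of block $k$ contributes at most $C2^{k/4}(k+1)^{m+n+1}$. Sum over $k\le\log_2T$ and apply Lemma 1. ∎

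To prove Theorem 5, we set $\rho=\beta^2$. Section 4.1 constructs the bets, Section 4.2 defines the strategy, and Section 4.3 bounds the growth of a perturbed potential.

### 4.1 Betting on the Last Move

Fix an *anchor* $A^\circ\in\mathcal A$, with $x^\circ$ and $s^\circ$ as in Lemma 4. For $A\in\mathcal A$, define
$$M(A)=\begin{pmatrix}\operatorname{diag}(x^\circ)A\\ \operatorname{diag}(s^\circ)\end{pmatrix},\qquad Q(A)=\big(M(A)^\top M(A)\big)^{1/2}.$$
The form $Q(A)$ varies smoothly enough with $A$, is small enough to bet on, and is large enough to cover the second-order error.

**Lemma 7.** *Let $A,A'\in\mathcal A$ and $d=D(A',A)^{1/2}$.*

*(i) We have $\|Q(A)\|_F\le C$ and $\|Q(A)-Q(A')\|_F\le Cd$.*

*(ii) If $A$ is close to $A^\circ$ and $y\in\Delta_n$, there is $b\in\mathbb R^m_{\ge0}$ with $|b|_1\le5/4$ and*
$$A^\top b\ge\tfrac14Q(A)y-2\tau_0\mathbf 1.$$

*(iii) If $A$ is close to $A^\circ$, $x^*\in S_0(A)$ and $z\in\Delta_n$, then*
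$$|x^{*\top}(A-A')z|\le Cd\sqrt{z^\top Q(A)z+d+\rho}.$$

*Proof.* Write $M=M(A)$ and $Q=Q(A)$.

(i) We have $\|Q\|_F=\|M\|_F\le C$. The inequality of Araki and Yamagami (1981) states that
$$\|(X^\top X)^{1/2}-(Y^\top Y)^{1/2}\|_F\le\sqrt2\,\|X-Y\|_F$$
for square matrices. It extends to ours by appending zero columns. Finally, $\|M(A)-M(A')\|_F\le\|A-A'\|_F\le Cd$ by Lemma 2.

(ii) Take a polar decomposition $M=WQ$, where $W$ has orthonormal columns, so that $Q=M^\top W$. Split $Wy=(\omega,\omega')\in\mathbb R^m\times\mathbb R^n$. All coordinates of $Wy$ lie in $[-1,1]$, because $|Wy|=|y|\le1$. Moreover,
$$Qy=A^\top\operatorname{diag}(x^\circ)\omega+\operatorname{diag}(s^\circ)\omega'.$$
With $\bar x$ from Lemma 4(b), let $b=\bar x+\frac14\operatorname{diag}(x^\circ)\omega$. Then $b\ge0$ and $|b|_1\le5/4$. Also,
$$A^\top b=A^\top\bar x+\tfrac14Qy-\tfrac14\operatorname{diag}(s^\circ)\omega'\ge\tfrac14Qy-2\tau_0\mathbf 1 .$$

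(iii) Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $Q$, with eigenvalues $\sigma_k=|Me_k|$. By Lemma 4(a) and the bound $\|A-A'\|_F\le Cd$,
$$\sum_j|(e_k)_j|\,|(A^\top x^*)_j|+\sum_ix_i^*|(A'e_k)_i|\le4(m+n)|Me_k|_1+Cd\le C(\sigma_k+d).$$
Lemma 2 therefore gives $|x^{*\top}(A-A')e_k|\le Cd\sqrt{\sigma_k+d+\rho}$. Expand $z=\sum_kc_ke_k$, where $\sum_kc_k^2\le1$ and $\sum_kc_k^2\sigma_k=z^\top Qz$. The claim follows from the Cauchy–Schwarz inequality. ∎

### 4.2 The Strategy

Let $K=\Lambda/\beta$, where $\Lambda\ge1$ is a constant chosen in Lemma 8. For an $m\times n$ matrix $G$, define
$$f_G(A)=\langle A,G\rangle+K\psi(A),\qquad A(G)=\operatorname*{argmin}_{A\in\mathcal A}f_G(A),\qquad\Phi(G)=-f_G(A(G)).$$
The minimizer is unique by Lemma 2. First-order optimality gives
$$f_G(B)\ge-\Phi(G)+K\,D(B,A(G))\qquad\text{for all }B\in\mathcal A. \tag{4}$$

Agent 1 maintains the matrix $G=\sum_tx_tz_t^\top$, summed over the completed rounds. Her play is divided into epochs. Let $G^\circ$ be the value of $G$ at the start of the current epoch. The epoch uses the anchor $A^\circ=A(G^\circ)$ and the corresponding map $Q(\cdot)$. Define
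$$H=2G-G^\circ,\qquad\Gamma=\tfrac12\Phi(H)+\tfrac12\Phi(G^\circ)-\Phi(G).$$
Thus $H$ counts the rounds of the current epoch twice. This builds up the surplus $\Gamma$, which will pay for replacing $Q(\cdot)$ when the epoch ends. Since $f_G=\frac12f_H+\frac12f_{G^\circ}$, applying (4) twice with $B=A(G)$ gives
$$\Gamma\ge\frac K2\Big(D\big(A(G),A(H)\big)+D\big(A(G),A^\circ\big)\Big)\ge0. \tag{5}$$

Initially $G=G^\circ=0$. Round $t$ has three steps.

1. Let $A=A(H)$ and choose $x^*\in S_0(A)$. Take $b$ from Lemma 7(ii) with $y=y_{t-1}$, and play
$$x_t=\beta b+(1-\beta|b|_1)\,x^*. \tag{Play}$$
2. Observe $y_t$ and add $x_tz_t^\top$ to $G$.
3. If $\Gamma>K\rho/2$, start a new epoch by setting $G^\circ=G$.

A new epoch has $\Gamma=0$, so $\Gamma\le K\rho/2$ at the start of every round. By (5), $A(H)$ is then close to $A^\circ$, and Lemma 7 applies. Since $\beta|b|_1\le5/8$, we have $x_t\in\Delta_m$.

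### 4.3 A Perturbed Potential

Let $y$ denote agent 2's latest move, and define
$$\Psi=\tfrac12\Phi(H)+\tfrac12\Phi(G^\circ)-\frac\beta{16}\,y^\top Q\big(A(H)\big)y. \tag{Potential}$$

**Lemma 8.** *If $\Lambda$ is a sufficiently large constant, depending only on $m$ and $n$, then every round increases $\Psi$ by at most $C\beta^3$.*

*Proof.* We first treat Steps 1 and 2. Write $x=x_t$, $y=y_{t-1}$, $y'=y_t$ and $z=z_t$. These steps change $H$ to $H'=H+2xz^\top$. Set
$$A=A(H),\quad A'=A(H'),\quad Q=Q(A),\quad Q'=Q(A'),\quad d=D(A',A)^{1/2},\quad q=z^\top Qz.$$
We have $\Phi(H')=-f_H(A')-2x^\top A'z$. By (4),
$$\tfrac12\Phi(H')-\tfrac12\Phi(H)\le-x^\top Az+x^\top(A-A')z-\tfrac K2d^2. \tag{6}$$
Since $x^*$ is safe, Lemma 7(ii) and identity (1) give
$$x^\top Az\ge\tfrac\beta4y^\top Qz-2\beta\tau_0=\tfrac\beta4q+\tfrac\beta{16}\big(y^\top Qy-y'^\top Qy'\big)-2C_1\beta^3. \tag{7}$$
Combining (6) and (7), the change in $\Psi$ is at most
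$$-\tfrac\beta4q-\tfrac K2d^2+2C_1\beta^3+\Big[x^\top(A-A')z+\tfrac\beta{16}y'^\top(Q-Q')y'\Big]. \tag{8}$$

By (Play), $|x-x^*|_1\le\frac52\beta$, so $|(x-x^*)^\top(A-A')z|\le C\beta d$. Together with Lemma 7(i), Lemma 7(iii) and $\sqrt\rho=\beta$, this bounds the bracket in (8) by
$$C_2\big(d\sqrt q+\beta d+d^{3/2}\big),$$
where $C_2$ does not depend on $\Lambda$ or $\beta$. Young's inequality gives
$$C_2d\sqrt q\le\frac K6d^2+\frac{3C_2^2q}{2K},\qquad C_2\beta d\le\frac K6d^2+\frac{3C_2^2\beta^2}{2K},\qquad C_2d^{3/2}\le\frac K6d^2+\frac{23C_2^4}{K^3}.$$
If $\Lambda\ge6C_2^2$, then $3C_2^2/(2K)\le\beta/4$. The terms in $q$ and $d^2$ are then absorbed by the negative terms of (8), and what remains is at most $C\beta^3$.

Now suppose Step 3 starts a new epoch. The sum of the first two terms of $\Psi$ becomes $\Phi(G)$, so it drops by $\Gamma>K\rho/2=\Lambda\beta/2$. The last term rises by at most $C\beta$, because the old form is bounded by Lemma 7(i) and the new form is positive semidefinite. For large $\Lambda$, Step 3 therefore does not increase $\Psi$. ∎

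*Proof of Theorem 5.* Initially $\Psi\le\Phi(0)\le0$, because $\psi\ge0$. By Lemma 8, $\Psi\le C\beta^3T$ after $T$ rounds. Since $\Gamma\ge0$, Lemma 7(i) gives $\Phi(G)\le\Psi+C\beta$. For any $A\in\mathcal A$,
$$-\sum_{t=1}^Tx_t^\top Az_t=-\langle A,G\rangle\le\Phi(G)+K\psi(A)\le C\beta^3T+C\beta+K\psi(A).$$
Applying (2) with $\rho=\beta^2$ completes the proof. ∎

## 5 Limits of Alternating Play

We first show that the exponent in Corollary 6 is optimal. We then show that the bound must depend on the size of the game.

### 5.1 Optimality of the Exponent

Agent 1 has three actions: abstain, predict $+1$, and predict $-1$. For a mixed action, let $\lambda\in[0,1]$ be the probability that she predicts, and let $\mu\in[-\lambda,\lambda]$ be the probability of $+1$ minus that of $-1$. Agent 2 chooses a demand in $\{0,1\}$ and a label in $\{-1,1\}$. A mixed action of his has means $(a,\ell)\in[0,1]\times[-1,1]$, and every such pair can be realized. Set
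$$u=\big(\lambda-a,\ (\lambda-\mu)\ell,\ -(\lambda+\mu)\ell\big),\qquad\mathcal T=\{0\}\times(-\infty,0]^2. \tag{Demand Game}$$
Agent 1 must match the total demand and have no regret on her predictions. The target is approachable, with $\lambda=a$ and $\mu=a\operatorname{sign}(\ell)$. We use the maximum norm. Halving the payoffs puts them in the unit ball and does not affect the rate.

**Theorem 9.** *Let $T\ge126^4$. In (Demand Game), every strategy of agent 1 has*
$$\operatorname{dist}(\bar u_T,\mathcal T)>\frac{\lfloor T^{1/4}/126\rfloor}{T}$$
*against some sequence of moves of agent 2.*

The idea is to undo the telescoping in (1). Agent 2 introduces a random label while demand is high. He then alternates its sign, which has no effect on the payoff. He removes it at a random time while demand is zero, when agent 1 cannot afford to bet on it.

*Proof.* Let $k=\lfloor T^{1/4}/126\rfloor\ge1$. Write $\bar a_t=(a_{t-1}+a_t)/2$ and $\bar\ell_t=(\ell_{t-1}+\ell_t)/2$, and put
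$$r_t=\sum_{s\le t}(\lambda_s-\bar a_s),\qquad U=\sum_{t\le T}\lambda_t\bar\ell_t,\qquad V=\sum_{t\le T}\mu_t\bar\ell_t.$$
Then $T\operatorname{dist}(\bar u_T,\mathcal T)=\max\{|r_T|,\ |U|-V\}$. Suppose a strategy keeps this quantity at most $k$ against every sequence.

We claim that $|r_t|\le k+\frac12$ at all times and against every sequence. If $r_t>k+\frac12$, agent 2 can set $a=0$ in all later rounds and obtain $r_T>k$. If $r_t<-k-\frac12$, he can set $a=1$ and obtain $r_T<-k$. It follows that on any interval $I$ of rounds in which $a_t$ equals a constant $\alpha\in\{0,1\}$,
$$\sum_{t\in I}|\lambda_t-\alpha|\le2k+\tfrac32\le4k. \tag{9}$$

We now define a random sequence. Agent 2 opens with $(0,0)$ and plays $L=(84k)^2$ cycles. Each cycle has a first phase of $8k$ rounds with $a=1$, followed by a second phase of $4L$ rounds with $a=0$. The cycles take at most $5L^2\le(126k)^4\le T$ rounds, and he plays $(0,0)$ afterwards.

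In each cycle, he independently draws a uniform round $\sigma$ of the first phase, a uniform round $\sigma'$ of the second phase, and a uniform sign $\varepsilon$. He sets $\ell_t=(-1)^{t-\sigma}\varepsilon$ for $\sigma\le t<\sigma'$, and $\ell_t=0$ in the rest of the cycle. Within the cycle, $\bar\ell_t$ vanishes except for $\bar\ell_\sigma=\varepsilon/2$ and $\bar\ell_{\sigma'}=\pm1/2$.

Condition on the earlier cycles. The action $x_\sigma$ is the one that agent 1 would play in round $\sigma$ if the label stayed zero throughout the first phase. In particular, it does not depend on $\varepsilon$. Applying (9) to that sequence gives
$$\mathbb E[1-\lambda_\sigma]\le\frac{4k}{8k}=\frac12.$$
Similarly, given $\sigma$ and $\varepsilon$, the action $x_{\sigma'}$ is the one she would play if the label kept alternating throughout the second phase. Hence (9) gives $\mathbb E[\lambda_{\sigma'}]\le k/L$.

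The rounds $\sigma'$ of all cycles therefore affect $|U|-V$ by at most $\sum\lambda_{\sigma'}$, which has expectation at most $k$. The rounds $\sigma$ contribute a term of mean zero to $V$. They contribute $Z/2$ to $U$, where $Z=\sum\lambda_\sigma\varepsilon$.

The $L$ increments of $Z$ are conditionally symmetric, are bounded by $1$, and have conditional second moment at least $1/4$. Thus $\mathbb EZ^2\ge L/4$ and $\mathbb EZ^4\le3L^2$. By Hölder's inequality,
$$\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge\frac{\sqrt L}{14}=6k.$$
We conclude that $\mathbb E[|U|-V]\ge3k-k>k$, a contradiction. ∎

### 5.2 Dependence on the Size of the Game

Blackwell's bound does not depend on the numbers of actions. No faster rate can share this property.

**Theorem 10.** *For every $T\ge1$ there is a finite game with payoffs in the Euclidean unit disc in which $\{0\}$ is approachable, but agent 2 can force*
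$$|\bar u_T|\ge\frac{\sqrt{(T-1)/8}-1}{2T}.$$

*Proof.* Let $N=202T$ and $e_k=(\cos\frac{2\pi k}N,\sin\frac{2\pi k}N)$. Agent 1 chooses $\xi\in\{0,1\}^N$, and agent 2 chooses an index $k\le N$ and a bit $\ell$. The payoff is $(\xi_k-\ell)e_k$. The origin is approachable, because agent 1 can make the mean of each $\xi_k$ equal to the conditional mean of $\ell$ given $k$.

Let $R_t$ be the sum of the payoffs up to and including $u(x_t,y_{t-1})$, so that $|R_t|\le2T$. Agent 2 chooses $k$ with $|\langle R_t,e_k\rangle|\le2\pi T/N$. He chooses $\ell=0$ if $\xi_k$ has mean at least $1/2$ under $x_t$, and $\ell=1$ otherwise. The next two payoffs point in the same direction or vanish, so $R_{t+1}=R_t+ce_k$ with $1/2\le|c|\le2$. Hence
$$|R_{t+1}|^2\ge|R_t|^2+\frac14-\frac{8\pi T}N\ge|R_t|^2+\frac18.$$
Thus $|R_T|^2\ge(T-1)/8$. The claim follows from $2T\bar u_T=R_T+u(x_T,y_T)$. ∎

## 6 Conclusion

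We have determined the optimal exponent for Blackwell approachability in finite games with alternating moves. The worst-case rate is $T^{-3/4}$ up to logarithmic factors. It lies strictly between the rate $T^{-1/2}$ of simultaneous play and the rate $1/T$ of alternating regret. The upper bound comes from a regularizer that keeps minimax actions stable enough to support bets on the opponent's last move. The lower bound comes from an opponent who makes those bets too expensive.

Two quantitative questions remain. We do not know whether the logarithmic factor in Corollary 6 can be removed. In addition, our regularizer has exponentially many terms in $m+n$, and it would be useful to achieve the same exponent with bounds and running time polynomial in the numbers of actions.

## References

- J. Abernethy, P. Bartlett, and E. Hazan. Blackwell approachability and no-regret learning are equivalent. *COLT*, 2011.
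- H. Araki and S. Yamagami. An inequality for Hilbert–Schmidt norm. *Communications in Mathematical Physics*, 81, 1981.
- J. P. Bailey, G. Gidel, and G. Piliouras. Finite regret and cycles with fixed step-size via alternating gradient descent-ascent. *COLT*, 2020.
- D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific Journal of Mathematics*, 6, 1956.
- V. Cevher, A. Cutkosky, A. Kavis, G. Piliouras, S. Skoulakis, and L. Viano. Alternation makes the adversary weaker in two-player games. *NeurIPS*, 2023.
- E. Even-Dar, R. Kleinberg, S. Mannor, and Y. Mansour. Online learning for global cost functions. *COLT*, 2009.
- D. Foster. A proof of calibration via Blackwell's approachability theorem. *Games and Economic Behavior*, 29, 1999.
- U. Ghai, E. Hazan, and Y. Singer. Exponentiated gradient meets gradient descent. *ALT*, 2020.
- J. Grand-Clément and C. Kroer. Solving optimization problems with Blackwell approachability. arXiv:2202.12277, 2022.
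- S. Hait, P. Li, H. Luo, and M. Zhang. Alternating regret for online convex optimization. *COLT*, 2025.
- S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. *Econometrica*, 68, 2000.
- S. Mannor, J. Tsitsiklis, and J. Y. Yu. Online learning with sample path constraints. *JMLR*, 10, 2009.
- A. D. Nguyen, I. Anagnostides, B. H. Zhang, and T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521, 2026.
- V. Perchet and S. Mannor. Approachability, fast and slow. *COLT*, 2013.
- N. Shimkin. An online convex optimization approach to Blackwell's approachability. *JMLR*, 17, 2016.
- O. Tammelin. Solving large imperfect information games using CFR+. arXiv:1407.5042, 2014.
- Y. Tao and W. Zheng. Optimal alternating regret for online learning and games. arXiv:2608.24731, 2026.
- A. Wibisono, M. Tao, and G. Piliouras. Alternating mirror descent for constrained min-max games. *NeurIPS*, 2022.
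- M. Zhang. Minimax alternating regret for the experts problem and online convex optimization. arXiv:2608.25182, 2026.
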